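\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\mbi}{\mathbf{i}}
\newcommand{\cL}{\mathscr{L}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}{Theorem}

\numberwithin{equation}{section}

\title{Two explicit barriers for the Bramson correction on the lattice $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Besse, Faye, Roquejoffre and Zhang that Fisher-KPP
fronts on $\Z$, issued from data which vanish on a right half-line, lie within bounded distance
of $c_*t-\frac{3}{2\lambda_*}\ln t$. The solution is trapped between two barriers, each being the
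heat kernel of the linearized equation times an elementary function. Both are checked with one
algebraic identity, and the only asymptotic input is the leading term of the heat kernel.
We also recover the convergence to the family of shifted critical fronts.
\end{abstract}

\noindent{\small{\bf Keywords:} lattice Fisher-KPP equation; logarithmic delay;
sub- and supersolutions; discrete heat kernel.}

\section{Introduction}

This note deals with the lattice problem
\begin{equation}\label{KPP}
\left\{
\begin{aligned}
\frac{\md}{\md t}u_j(t)&=u_{j-1}(t)-2u_j(t)+u_{j+1}(t)+f(u_j(t)), && t>0,\ j\in\Z,\\
u_j(0)&=u_j^0, && j\in\Z.
\end{aligned}
\right.
\end{equation}
The reaction $f\in\mathscr{C}^2([0,1])$ satisfies the Fisher-KPP conditions
\[
f(0)=f(1)=0,\qquad f'(1)<0<f'(0),\qquad 0<f(s)\le f'(0)s\quad\text{for }0<s<1,
\]
and the datum is such that, for some $J\in\Z$,
\[
0\le u^0\le1,\qquad u^0\not\equiv0,\qquad u^0_j=0\quad\text{for }j\ge J.
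\]
Problem \eqref{KPP} has a unique bounded global solution, and $0<u_j(t)<1$ for $t>0$.

For the equation $\partial_tu=\partial_x^2u+f(u)$ on the line, Bramson \cite{Br78,Br83} showed by
probabilistic methods that the front lags behind the position predicted by the spreading speed by
a multiple of $\ln t$. Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR} derived this delay from
the linearized equation with a moving Dirichlet condition. Their approach was extended to nonlocal
diffusion by Graham \cite{Graham} and Roquejoffre \cite{Roq}, and to \eqref{KPP} by Besse, Faye,
Roquejoffre and Zhang \cite{BFRZ}. The lattice $\Z^d$ and homogeneous trees have since been treated
in \cite{Hu,HW} and \cite{AMPP}. Our purpose is to show that on $\Z$ the delay follows from a short
direct computation.

\paragraph{Main results.}
Let $c_*>0$ be the minimum over $\lambda>0$ of $(2\cosh\lambda-2+f'(0))/\lambda$, and let
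$\lambda_*>0$ be the minimizer. Thus
\begin{equation}\label{speed}
c_*\lambda_*=2\cosh\lambda_*-2+f'(0),\qquad c_*=2\sinh\lambda_*.
\end{equation}
For $t>0$ and $m\in(0,1)$, put
\[
X(t):=c_*t-\frac{3}{2\lambda_*}\ln t,\qquad j_m(t):=\sup\{j\in\Z~|~u_j(t)\ge m\}.
\]
The following statement is \cite[Theorem 1]{BFRZ}, under the same hypotheses.

\begin{thm}\label{thmlog}
Given $m\in(0,1)$, one can find $C_m>1$ and $T_m>1$ such that
\[
|j_m(t)-X(t)|\le C_m\qquad\text{for all }t\ge T_m.
\]
\end{thm}

Earlier proofs depend on a fine study of a linear problem. The one in \cite{Graham}, which covers
\eqref{KPP} with Heaviside data, estimates a killed random walk with a logarithmic drift. The one
in \cite{BFRZ} expands the Green's function with a remainder of order $t^{-3/2}$, verifies cut-off
barriers zone by zone, and then matches them with the critical front. On $\Z^d$, Hu \cite{Hu}
obtains the upper bound from the decay of a weighted mass and a survival estimate for a stopped
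walk. For the lower bound he uses a solution with odd data, whose sign is found by log-concavity,
followed by a second subsolution and an amplification step. The proof below uses no random walk
estimate and no correction to the leading term of the kernel. Nor does it use traveling fronts or
the spreading theorem.

The barriers also lead to the second result of \cite{BFRZ}. For this, and only for this, we quote
a known fact \cite{ZHH,CG,CFG}: the problem
\begin{equation}\label{front}
\left\{
\begin{aligned}
&c_*U'(x)+U(x+1)-2U(x)+U(x-1)+f(U(x))=0,\quad x\in\R,\\
&0<U<1,\qquad U(-\infty)=1,\qquad U(+\infty)=0,
\end{aligned}
\right.
\end{equation}
has a $\mathscr{C}^1$ solution, which is strictly decreasing and unique up to translation.
We fix one such $U$.

\begin{thm}\label{thmconv}
There is a bounded function $\zeta:(0,+\infty)\to\R$ such that
\begin{equation}\label{conv}
\sup_{j\ge0}\big|u_j(t)-U(j-X(t)+\zeta(t))\big|\longrightarrow0\qquad\text{as }t\to+\infty.
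\end{equation}
Moreover, let $t_n\to+\infty$, let $j_n\in\Z$ be such that $j_n-X(t_n)$ is bounded, and set
$m_n:=u_{j_n}(t_n)$. Then, locally uniformly in $(t,j)\in\R\times\Z$,
\begin{equation}\label{convlevel}
u_{j+j_n}(t+t_n)-U\big(j-c_*t+U^{-1}(m_n)\big)\longrightarrow0.
\end{equation}
\end{thm}

By Theorem~\ref{thmlog}, one may take $j_n=j_m(t_n)$. The statement of \cite[Theorem 2]{BFRZ} has
$m$ in place of $m_n$, and its proof assumes $m_n=m$. On a lattice $u_{j_m(t)}(t)$ does not tend
to $m$, so we keep $m_n$.

\paragraph{Strategy of proof.}
Let $H_j(t)$ be the fundamental solution of the equation linearized at $0$. A classical recurrence
for Bessel functions gives
\[
\frac{j-c_*t}{t}\,H_j(t)=H_{j-1}(t)-H_{j+1}(t)-c_*H_j(t).
\]
The left-hand side is therefore an \emph{exact} solution of the linearized equation, and it changes
sign exactly at $j=c_*t$. It can play the role of the Dirichlet solution of \cite{HNRR}. With
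$y=j-X(t)$, the factor $H_j(t)/t$ is of order $e^{-\lambda_*y}$ near the front, which accounts for
the coefficient $\frac32=\frac12+1$. We replace the other factor, $j-c_*t$, by $y+A+B/y$. The
logarithmic shift creates an error of order $\ln t$, while the term $B/y$ creates a gain of order
$t/y^3$ whose sign we can choose. This leads to the barriers
\[
\big(2-t^{-1/4}\big)\frac{H_j(t)}{t}\Big(y+1-\frac1y\Big)
\qquad\text{and}\qquad
\varepsilon\,\frac{H_j(t)}{t}\Big(y-3+\frac2y\Big).
\]
Both are valid in the whole region $y>2$, so no matching is needed.

Several ingredients are borrowed. Bounding $u$ by a linear supersolution which exceeds $1$ on a
moving boundary comes from \cite{HNRR}. Pairing a concave correction with a slowly increasing
amplitude is done, with a truncated cosine, in \cite{Roq,BFRZ}, in the spirit of \cite{FM}.
Factoring out $H$ is Doob's transform to the random walk bridge, and the exact solution above is
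an analytic form of the backward martingale associated with ballot theorems (see \cite{Tak} for
these). The Bessel recurrence appears in \cite{AMPP}, in connection with the kernel of a tree.
Lemma~\ref{lemgrowth} is a version of the hair-trigger effect of \cite{AW}. What we have not found
in earlier work is the pair of barriers, together with the identity that verifies them
(Lemma~\ref{lemid}).

\paragraph{Outline.}
Section~\ref{seclin} contains three lemmas based on the kernel $H$. In Section~\ref{seclog} we
check the barriers and prove Theorem~\ref{thmlog}. Theorem~\ref{thmconv} is deduced in
Section~\ref{secconv}. The appendix proves the maximum principle that we use.

\paragraph{Notations.}
From now on $c=c_*$, $\lambda=\lambda_*$ and $r=f'(0)$. At a point $(t,j)$, the letter $y$ always
means $j-X(t)$. We write
\[
\Delta v_j:=v_{j-1}-2v_j+v_{j+1},\qquad \cL v_j:=\frac{\md}{\md t}v_j-\Delta v_j-rv_j.
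\]
There is $M>0$ such that $0\le rs-f(s)\le Ms^2$ on $[0,1]$, and therefore
\begin{equation}\label{Lu}
-Mu_j^2\le\cL u_j\le0.
\end{equation}
After an integer translation, we may assume that $u_1^0>0$. This does not affect the theorems. In
\eqref{conv} it only adds or removes finitely many sites, at which both terms tend to $1$ by
Lemma~\ref{lemgrowth}.

\section{The linearized equation on $\Z$}\label{seclin}

Define $H_j(t)$ by the generating function
\begin{equation}\label{gen}
\sum_{j\in\Z}H_j(t)z^j=\exp\big(t(z+z^{-1}-2+r)\big),\qquad z\neq0.
\end{equation}
Expanding $e^{tz}e^{t/z}$ shows that $H_j(t)>0$ for $t>0$, and $H(0)$ is the unit mass at $j=0$.
Applying $\partial_t$ and $z\partial_z$ to \eqref{gen} gives
\begin{equation}\label{rec}
\cL H_j=0,\qquad jH_j=t\,(H_{j-1}-H_{j+1}).
\end{equation}

\subsection{Size of the kernel near the front}

\begin{lem}\label{lemH}
There are constants $C_0,\gamma>0$ such that $e^{\lambda y}H_j(t)/t\le C_0$ for all $t>0$ and
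$j\in\Z$, and $e^{\lambda y}H_j(t)/t\to\gamma$ as $t\to+\infty$, uniformly for $y$ in bounded sets.
\end{lem}

\begin{proof}
Let $b=2\cosh\lambda$. For $z=e^{\lambda+\mbi\xi}$, the relations \eqref{speed} give
$z+z^{-1}-2+r=\lambda c-b(1-\cos\xi)+\mbi c\sin\xi$. Since
$e^{\lambda y}=t^{3/2}e^{\lambda(j-ct)}$, Cauchy's formula on the circle $|z|=e^\lambda$ yields
\[
e^{\lambda y}\frac{H_j(t)}{t}=\frac{\sqrt t}{2\pi}\int_{-\pi}^{\pi}
\exp\Big(-bt(1-\cos\xi)+\mbi ct(\sin\xi-\xi)-\mbi(j-ct)\xi\Big)\,\md\xi.
\]
Substitute $\xi=\omega/\sqrt t$. The integrand has modulus at most $e^{-2b\omega^2/\pi^2}$, which
gives the upper bound. If $t\to+\infty$ with $y$ bounded, then $j-ct=O(\ln t)$ and the integrand
tends to $e^{-b\omega^2/2}$. Dominated convergence gives the limit $\gamma=(2\pi b)^{-1/2}$.
\end{proof}

\subsection{An exact identity}

\begin{lem}\label{lemid}
Let $A,B\in\R$, $\Phi(y)=y+A+B/y$ and $v_j(t)=H_j(t)\Phi(y)/t$. Set
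$h(t):=\frac{3}{2\lambda}(\ln t-1)$. Wherever $y>2$,
\begin{equation}\label{id}
t^2\cL v_j=\left[-A-\frac{2B}{y}-h(t)\Big(1-\frac{B}{y^2}\Big)-\frac{Bj}{y^2(y-1)}\right]H_j
-\frac{2Bt}{y(y^2-1)}\,H_{j+1}.
\end{equation}
\end{lem}

\begin{proof}
For any $\psi_j(t)$, the two relations in \eqref{rec} give successively
\begin{align*}
\cL(H\psi)_j&=H_j\psi_j'+H_{j-1}(\psi_j-\psi_{j-1})+H_{j+1}(\psi_j-\psi_{j+1})\\
&=H_j\Big[\psi_j'+\frac jt(\psi_j-\psi_{j-1})\Big]-H_{j+1}\Delta\psi_j.
\end{align*}
Take $\psi_j=\Phi(y)/t$, and note that $t\,\md y/\md t=-tX'(t)=y-j-h(t)$. Then $t^2$ times the
bracket equals
\[
\big(y\Phi'(y)-\Phi(y)\big)-h(t)\Phi'(y)+j\big(\Phi(y)-\Phi(y-1)-\Phi'(y)\big),
\]
which is the bracket in \eqref{id}. Finally,
$t\Delta\psi_j=B\big(\frac1{y-1}-\frac2y+\frac1{y+1}\big)=\frac{2B}{y(y^2-1)}$.
\end{proof}

\subsection{Growth from a single site}

\begin{lem}\label{lemgrowth}
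Let $s\ge0$ and $i\in\Z$.
\begin{itemize}
\item[(i)] For all $t\ge0$ and $j\in\Z$, one has $u_{i+j}(s+t)\ge u_i(s)e^{-rt}H_j(t)$.
\item[(ii)] For $\delta,m\in(0,1)$ there is $\tau>0$, independent of $s$ and $i$, such that
$u_i(s)\ge\delta$ implies $u_i(s+t)\ge m$ for all $t\ge\tau$.
\end{itemize}
\end{lem}

\begin{proof}
For $0\le\kappa\le r$ and $0\le\mu\le u_i(s)$, let
$w_j(\sigma)=\mu e^{(\kappa-r)\sigma}H_j(\sigma)-u_{i+j}(s+\sigma)$. Then $w(0)\le0$ and
$\cL w=(\kappa-r)w+\kappa u-f(u)$. By Proposition~\ref{mp}, $w\le0$ on $[0,t]\times\Z$ provided
that $f(u)\ge\kappa u$ at the points where $w>0$. The choice $\kappa=0$ proves (i).

For (ii), take $\kappa=\inf_{0<\rho\le m}f(\rho)/\rho\in(0,r]$. Cauchy's formula on $|z|=1$ gives
\[
e^{(\kappa-r)\sigma}H_j(\sigma)\le e^{(\kappa-r)\sigma}H_0(\sigma)
=\frac1{2\pi}\int_{-\pi}^{\pi}e^{\sigma(\kappa-2+2\cos\xi)}\,\md\xi=:g(\sigma).
\]
The function $g$ is convex, $g(0)=1$ and $g(+\infty)=+\infty$. Choose $\tau$ such that
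$g\ge1/\delta$ on $[\tau,+\infty)$. Given $t\ge\tau$, take $\mu=m/g(t)\le\delta$. By convexity
$\mu g\le m$ on $[0,t]$, so $w>0$ forces $u<m$ and hence $f(u)\ge\kappa u$. Thus $w_0(t)\le0$,
that is, $u_i(s+t)\ge m$.
\end{proof}

\section{Logarithmic delay of the level sets}\label{seclog}

Fix $T>1$ so large that $X(T)\ge J$ and, for all $t\ge T$,
\begin{equation}\label{T1}
X'(t)>0,\qquad X(t)\ge\frac{ct}{2},\qquad
6\le h(t)\le\frac16\min\Big(\frac{t^{1/20}}{4},\frac{c\,t^{1/10}}{2}\Big),
\end{equation}
and also, by Lemma~\ref{lemH},
\begin{equation}\label{T2}
\frac{H_j(t)}{t}\ge\gamma_0:=\frac{\gamma}{2}e^{-3\lambda}\qquad\text{when }1\le y\le3.
\end{equation}
Both comparisons take place in the region $\{t\ge T,\ y>2\}$, where $j\ge ct/2$. The lateral
boundary of this region is the strip $1<y\le2$.

\subsection{Upper barrier}

\begin{prop}\label{propup}
There is $C>0$ such that $u_j(t)\le Cye^{-\lambda y}$ whenever $t\ge T$ and $y\ge1$.
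\end{prop}

\begin{proof}
For $t\ge T$ and $y>1$, set
\[
v_j(t):=\frac{H_j(t)}{t}\Big(y+1-\frac1y\Big),\qquad \overline v_j(t):=\big(2-t^{-1/4}\big)v_j(t).
\]
Let $y>2$. Identity \eqref{id} with $(A,B)=(1,-1)$ gives
\[
\frac{t^2\cL v_j}{H_j}\ge-1-2h(t)+\frac{j}{y^3}\ge\frac{ct}{2y^3}-3h(t).
\]
Since $1\le2-t^{-1/4}\le2$ and $y+1-1/y\ge y$, it follows that
\[
\frac{t^2\cL\overline v_j}{H_j}\ge\frac{y}{4t^{1/4}}+\frac{ct}{2y^3}-6h(t).
\]
If $y\ge t^{3/10}$, the first term is at least $t^{1/20}/4$. Otherwise the second is at least
$c\,t^{1/10}/2$. In both cases \eqref{T1} gives $\cL\overline v_j\ge0$.

Now let $w_j(t):=u_j(t-T)-\overline v_j(t)/\gamma_0$, which is at most $1$. By \eqref{Lu},
$\cL w_j\le0$ for $y>2$. At $t=T$ we have $w\le0$, because $y>1$ implies $j>J$. In the strip
$1<y\le2$ we have $w\le0$ by \eqref{T2}. Proposition~\ref{mp} and Lemma~\ref{lemH} therefore give
\[
u_j(t-T)\le\frac{2C_0}{\gamma_0}(y+1)e^{-\lambda y}\qquad\text{for }t\ge T,\ y>2.
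\]
Apply this at time $t+T$. As $0\le X(t+T)-X(t)\le cT$, we obtain the claim for $y>2+cT$. For
$1\le y\le2+cT$ it follows from $u\le1$.
\end{proof}

\subsection{Lower barrier}

\begin{prop}\label{proplow}
There is $\varepsilon>0$ such that, whenever $t\ge T$ and $y>2$,
\[
u_j(t)\ge\underline v_j(t):=\varepsilon\,\frac{H_j(t)}{t}\,\frac{(y-1)(y-2)}{y}.
\]
\end{prop}

\begin{proof}
For $y>1$, the profile $(y-1)(y-2)/y=y-3+2/y$ is at most $y$. In particular
$\underline v_j\le\varepsilon C_0ye^{-\lambda y}$ is bounded above. Let $y>2$. Identity \eqref{id}
with $(A,B)=(-3,2)$, together with \eqref{T1}, gives
\[
\frac{t^2\cL\underline v_j}{\varepsilon H_j}\le3-\frac{h(t)}{2}-\frac{2j}{y^3}\le-\frac{ct}{y^3}.
\]
Hence, if $\varepsilon$ is small enough,
\begin{equation}\label{sub}
\cL\underline v_j+M\underline v_j^2\le\frac{\varepsilon H_j}{ty^3}
\Big(-c+\varepsilon MC_0\,y^5e^{-\lambda y}\Big)\le0\qquad\text{for }t\ge T,\ y>2.
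\end{equation}
We also require $\varepsilon\le u_1^0e^{-rT}$. At time $T$ and for $y>1$, we use in turn $y\le j$,
the recurrence \eqref{rec} and Lemma~\ref{lemgrowth}(i) to get
\[
\underline v_j(T)\le\varepsilon\,\frac{jH_j(T)}{T}\le\varepsilon H_{j-1}(T)\le u_j(T).
\]
In the strip $1<y\le2$ we have $\underline v\le0\le u$. At a point with $y>2$ where
$w:=\underline v-u$ is positive, \eqref{Lu} and \eqref{sub} give
$\cL w\le M(u^2-\underline v^2)\le0$. Proposition~\ref{mp} yields $w\le0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmlog}}

Let $m\in(0,1)$.

\paragraph{Step 1: Upper bound.}
Choose $L\ge1$ such that $Cye^{-\lambda y}<m$ for all $y\ge L$. By Proposition~\ref{propup},
$j_m(t)\le X(t)+L$ for $t\ge T$.

\paragraph{Step 2: Lower bound.}
Every integer $j\ge X(T)+3$ can be written as $j=X(s)+3$ with $s\ge T$. Proposition~\ref{proplow}
and \eqref{T2} give $u_j(s)\ge\delta:=2\varepsilon\gamma_0/3$. Let $\tau$ be associated with
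$\delta$ and $m$ by Lemma~\ref{lemgrowth}(ii). If $t\ge T$ and $j\le X(t)-c\tau$, then
$t-s\ge\tau$, because $0<X'\le c$. Therefore
\begin{equation}\label{behind}
u_j(t)\ge m\qquad\text{for }t\ge T\text{ and }X(T)+3\le j\le X(t)-c\tau.
\end{equation}
For large $t$, this range contains $\lfloor X(t)-c\tau\rfloor$. Hence $j_m(t)\ge X(t)-c\tau-1$, and
Theorem~\ref{thmlog} is proved.\qed

\section{Convergence to the shifted critical front}\label{secconv}

As in \cite{HNRR,BFRZ}, Theorem~\ref{thmconv} reduces to a Liouville property. Results of this
type are in \cite{BH,GH}. We prove the one we need by the usual sliding method. We will use
repeatedly that a locally bounded sequence of solutions has locally bounded time derivatives, so
that a subsequence converges locally uniformly to a solution.

\begin{prop}\label{propLiou}
Let $q$, with $0\le q\le1$, solve the equation in \eqref{KPP} on $\R\times\Z$, and write $x=j-ct$.
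Assume that $q_j(t)\to1$ uniformly as $x\to-\infty$ and that, for some $K>1$,
\begin{equation}\label{tail}
K^{-1}xe^{-\lambda x}\le q_j(t)\le Kxe^{-\lambda x}\qquad\text{for }x\ge3.
\end{equation}
Then $q_j(t)=U(j-ct+\zeta)$ for some $\zeta\in\R$.
\end{prop}

\begin{proof}
Since $q_j'\ge-2q_j$, we have $q_j(t)\ge e^{-2\sigma}q_j(t-\sigma)$ for $\sigma\ge0$. Taking
$c\sigma=R+3$ and using \eqref{tail}, we find for each $R\ge0$ some $\mu_R>0$ such that
\begin{equation}\label{pos}
q_j(t)\ge\mu_R\,(x+R+3)\,e^{-\lambda x}\qquad\text{for }x\ge-R.
\end{equation}
Fix $\nu\in\{-1,1\}$ and set $q^s_j(t):=q_{j+\nu}(t+\nu/c+s)$. This is the value of $q$ at a point
with coordinate $x-cs$. We will show that $q\le q^s$ for all $s>0$.

\medskip\noindent\textbf{Step 1: Ahead of the front.} We claim that
\begin{equation}\label{ratio}
q^s_j(t)/q_j(t)\longrightarrow e^{\lambda cs}\qquad\text{as }x\to+\infty,
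\end{equation}
uniformly for bounded $s$. Let $j_n-ct_n\to+\infty$. By \eqref{tail}, and since $f(q)/q\to r$, a
subsequence of $e^{\lambda(j-ct)}q_{j+j_n}(t+t_n)/q_{j_n}(t_n)$ converges locally uniformly to a
bounded solution on $\R\times\Z$ of
\[
V_j'=e^{\lambda}(V_{j-1}-V_j)+e^{-\lambda}(V_{j+1}-V_j),\qquad V_0(0)=1.
\]
It suffices to prove that $V$ is constant, which is the classical Choquet--Deny argument. The
difference $D_j=V_{j+1}-V_j$ solves the same equation. Suppose that $d:=\sup D>0$. Translating $V$
along a maximizing sequence and passing to the limit, we may assume that $D\le d$ and $D_0(0)=d$.
At a point where $D=d$, the equation forces $D=d$ at both neighboring sites. So $D_j(0)=d$ for all
$j$, which contradicts the boundedness of $V$. Hence $D\le0$, and likewise $D\ge0$. The equation
then gives $V\equiv1$.

\medskip\noindent\textbf{Step 2: Behind the front.} Choose $\eta\in(0,1)$ such that $f'<0$ on
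$[1-\eta,1]$. We claim that if $q\le q^s$ wherever $q^s<1-\eta$, then $q\le q^s$ everywhere.
Otherwise $\sup(q-q^s)>0$. Translating along a maximizing sequence, we obtain a solution $p$ for
which $p-p^s$ has a positive maximum, at a point where $1-\eta\le p^s<p\le1$. At that point
\[
0=(p-p^s)'=\Delta(p-p^s)+f(p)-f(p^s)<0,
\]
which is absurd.

\medskip\noindent\textbf{Step 3: Sliding.} Choose $R\ge0$ such that $q\ge1-\eta$ for $x<-R$, and
let $cs\ge R+3$. Wherever $q^s<1-\eta$, we have $x-cs\ge-R$. Hence $3\le x\le cs\,(x-cs+R+3)$, and
\eqref{tail} and \eqref{pos} give $q/q^s\le K\mu_R^{-1}cs\,e^{-\lambda cs}$. By Step 2, $q\le q^s$
everywhere when $s$ is large.

Suppose that $q\le q^s$ fails for some $s>0$, and let $s_*\in(0,+\infty)$ be the supremum of such
$s$. By continuity, $q\le q^{s_*}$. By Step 2, there are $s_n\to s_*$ and points $(t_n,j_n)$ at
which $q^{s_n}<\min(q,1-\eta)$. The sequence $j_n-ct_n$ is bounded below by the choice of $R$, and
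bounded above by \eqref{ratio}. A subsequence of $q_{j+j_n}(t+t_n)$ thus converges to a solution
$p$, positive by \eqref{pos}, such that $w:=p^{s_*}-p\ge0$ and $w_0(0)=0$. At a zero of $w$, the
equation gives $w_{j-1}+w_{j+1}=0$. So $w_j(0)=0$ for every $j$. But \eqref{ratio} implies that
$p^{s_*}_j(0)/p_j(0)\to e^{\lambda cs_*}>1$ as $j\to+\infty$, a contradiction.

\medskip\noindent\textbf{Step 4: Conclusion.} Letting $s\to0$, with $\nu=1$ and with $\nu=-1$, we
get $q_{j+1}(t+1/c)=q_j(t)$. Hence $q_j(t)=Q(j-ct)$, where $Q(x)=q_0(-x/c)>0$. Also $Q<1$: by the
equation, a value $1$ would spread to all sites at the same time, contrary to \eqref{tail}. Thus
$Q$ solves \eqref{front}, and is a translate of $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmconv}]
Let $t_n\to+\infty$ and let $j_n-X(t_n)$ be bounded. Along a subsequence, $j_n-X(t_n)\to\theta$
and $u_{j+j_n}(t+t_n)\to q_j(t)$ locally uniformly. The coordinate $y$ of the point
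$(t+t_n,j+j_n)$ tends to $x:=j-ct+\theta$. Propositions~\ref{propup} and~\ref{proplow} and
Lemma~\ref{lemH} give \eqref{tail} for this $x$, and \eqref{behind} shows that $q\to1$ uniformly as
$x\to-\infty$. After a translation in time, Proposition~\ref{propLiou} yields
\[
q_j(t)=U(j-ct+\theta+\zeta)\qquad\text{for some }\zeta\in\R.
\]
In particular $U^{-1}(m_n)\to\theta+\zeta$. Since the argument applies to every subsequence,
\eqref{convlevel} follows.

By Proposition~\ref{propup} and \eqref{behind}, there is $R$, independent of the sequence, such
that $U(R+\zeta)\le\frac12\le U(-R+\zeta)$. So $|\zeta|\le C_1$ for a fixed constant $C_1$. Let
$\zeta(t)\in[-C_1,C_1]$ minimize the supremum in \eqref{conv}. Given any $t_n\to+\infty$, apply the
above with $j_n=\lfloor X(t_n)\rfloor$. Along a subsequence, $u_j(t_n)-U(j-X(t_n)+\zeta)\to0$
uniformly in $|j-X(t_n)|\le L$, for each $L$. For $L$ and $n$ large, at the other sites $j\ge0$ the
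two terms are both close to $0$ or both close to $1$. This follows from Proposition~\ref{propup},
from \eqref{behind} and, for the finitely many sites $0\le j<X(T)+3$, from Lemma~\ref{lemgrowth}.
This proves \eqref{conv}.
\end{proof}

\appendix
\section{Maximum principle}

The following standard fact is used with $Z\equiv-\infty$ in Section~\ref{seclin}, and with
$Z=X+2$ in Section~\ref{seclog}.

\begin{prop}\label{mp}
Let $Z:[t_0,t_1]\to\R$ be continuous and nondecreasing, or let $Z\equiv-\infty$. Let $w_j(t)$ be
defined and bounded above for $t\in[t_0,t_1]$ and $j>Z(t)-1$, continuous in $t$, and
$\mathscr{C}^1$ for $t>t_0$. Assume that:
\begin{itemize}
\item $w_j(t)\le0$ if $t=t_0$ or if $Z(t)-1<j\le Z(t)$;
\item $\cL w_j(t)\le0$ if $t>t_0$, $j>Z(t)$ and $w_j(t)>0$.
\end{itemize}
Then $w\le0$.
\end{prop}

\begin{proof}
Let $S(t)$ be the supremum of $\max(w_j(s),0)$ over $t_0\le s\le t$ and $j>Z(s)-1$. Suppose that
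$w_j(t)>0$. Then $j>Z(t)\ge Z(s)$ for all $s\le t$. Let $s_0$ be the last time before $t$ at which
$w_j\le0$. On $(s_0,t]$ we have $w_j'\le w_{j-1}+w_{j+1}+rw_j\le(2+r)S$. Therefore
$S(t)\le(2+r)\int_{t_0}^tS(s)\,\md s$, and Gronwall's lemma gives $S\equiv0$.
\end{proof}

\end{document}
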